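\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
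\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\title{Costa's Question on Sequences of Linear Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Costa, a sequence is of linear type if each of its initial segments generates an ideal of linear type. We show that an ideal of linear type in a regular local ring need not be generated by such a sequence, even when redundant generators are allowed. One counterexample is an explicit ideal of five cubics over $\bQ$, and another is the ideal of a smooth surface in $\bP^4$. Counterexamples exist in every Cohen--Macaulay local ring of dimension at least six, and in dimension five if the residue field is infinite. We also determine the least dimension in which a counterexample occurs: it is three for Cohen--Macaulay rings, four for Cohen--Macaulay domains, and five for regular rings.
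\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ in a Noetherian ring $R$ is \emph{of linear type} if the natural surjection from its symmetric algebra $\Sym(I)$ to its Rees algebra $\bigoplus_{n\geq 0} I^n$ is an isomorphism. The equations of the blowup along such an ideal can be read off from a presentation matrix. The basic examples are the ideals generated by $d$-sequences, by a theorem of Huneke \cite{Huneke80} and Valla \cite{Valla}. Costa \cite{Costa} extended this theorem by characterizing, in terms of colon ideals, the \emph{sequences of linear type}. These are the sequences $f_1,\dots,f_n$ such that $(f_1,\dots,f_i)$ is of linear type for every $i$. His work raises the question of whether all ideals of linear type arise in this way.

\begin{question}[Costa]\label{question}
Is every ideal of linear type generated by a sequence of linear type?
\end{question}

The answer is affirmative for ideals generated by $d$-sequences, many of which are supplied by the theory of approximation complexes \cite{HSV}, and more generally for ideals generated by Kulosman's $c$-sequences \cite{Kulosman:c}. Ideals of linear type need not be generated by $d$-sequences; see the work of Kumar and Venugopal \cite{KV} for families of examples, and \cite{Kumar} for recent results on monomial ideals. This does not decide Question \ref{question}, since being a $d$-sequence is a stronger requirement. The closest earlier result that we know of concerns two generators.

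\begin{thm}[Kulosman {\cite{Kulosman:two}}]\label{kulosman}
In a Noetherian local ring satisfying Serre's condition $(S_1)$, every two-generated ideal of linear type is generated by a two-element sequence of linear type. The condition $(S_1)$ cannot be omitted.
\end{thm}

Thus embedded primes can cause trouble, but to our knowledge no counterexample was known in a reduced or Cohen--Macaulay ring. We show that the answer is negative even for regular rings. We do not require a sequence of linear type to generate its ideal minimally, so our examples exclude sequences of every length.

\begin{example}\label{cubics}
For elements $x_1,\dots,x_5,t$ of a ring, put
\begin{equation}\label{matrix}
\phi_t=\begin{pmatrix}
x_2&-x_1&tx_5&0&-tx_3\\
x_3&0&-x_1&tx_5&-tx_4\\
x_4&x_3&-x_2&-x_1&0\\
x_5&x_4&0&-x_2&-x_1\\
0&x_5&x_4&-x_3&-x_2
\end{pmatrix}.
\end{equation}
Over $\bQ[x_1,\dots,x_5]_{(x_1,\dots,x_5)}$, the matrix $\phi_2$ presents a height two ideal $I$ generated by five cubics. The ideal $I$ is of linear type, but no ideal $J\subsetneq I$ with $I/J$ cyclic is of linear type. Hence no sequence of linear type generates $I$.
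\end{example}

Our main result shows that such ideals exist in great generality.

\begin{mainthm}\label{main}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq 5$. If $d=5$, assume that the residue field is infinite. Then $R$ has a five-generated ideal $I$ of height two such that:
\begin{enumerate}
\item $I$ is of linear type, and its Rees algebra is Cohen--Macaulay.
\item $I$ is not generated by any sequence of linear type.
\end{enumerate}
If $R=k[x_1,\dots,x_5]_{(x_1,\dots,x_5)}$ for a field $k$ of characteristic zero, then $I$ can be taken to be the prime ideal of a smooth surface in $\bP^4$, generated by forms of a single degree.
\end{mainthm}

Neither the dimension nor the number of generators can be lowered in a regular ring. This follows from an elementary positive result.

\begin{mainthm}\label{positive}
Let $I$ be a proper ideal of linear type in a Cohen--Macaulay local ring. If $I$ is generated by at most $\hgt I+2$ elements, then $I$ is minimally generated by a sequence of linear type.
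\end{mainthm}

Cutting down the examples of Theorem \ref{main} shows that the bound in Theorem \ref{positive} is also sharp in heights zero and one. This locates the first failure of Question \ref{question} in three standard classes of rings.

\begin{mainthm}\label{thresholds}
The least dimension of a local ring in which Question \ref{question} has a negative answer is:
\begin{enumerate}
\item three, among Cohen--Macaulay rings;
\item four, among Cohen--Macaulay domains;
\item five, among regular rings.
\end{enumerate}
In each case, this is also the least number of generators of a counterexample. The ring can be taken to be a reduced complete intersection in \textnormal{(a)} and a normal hypersurface in \textnormal{(b)}.
\end{mainthm}

In particular, Theorem \ref{kulosman} does not extend to three generators. Our results decide Question \ref{question} for every regular local ring except those of dimension exactly five with finite residue field, which we leave open.

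The proof of Theorem \ref{main} has two parts. We first prescribe the syzygy module of $I$ to be $R^5/Rx$, where $x$ is a regular sequence, in the spirit of Bruns \cite{Bruns}. Resolutions of this shape are known from the elliptic quintic scroll, studied by Hulek, Katz, and Schreyer \cite{HKS}, and \eqref{matrix} is a twisted version of its presentation. The symmetric algebra is then defined by one of the almost complete intersections of Huneke and Ulrich \cite{HU}, \cite{Kustin}, and this gives linear type. By contrast, the analogous resolution with four generators leads to a quadratic Rees equation; see \cite[3.2]{NS}.

The second part is an obstruction (Lemma \ref{obstruction}) that applies simultaneously to all possible penultimate segments of a generating sequence. It shows that if such a segment were of linear type, then a certain Koszul homology module would vanish. For our ideals, that module is $R/(x)$ for every choice of generators.

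\begin{notation}
All rings are commutative and Noetherian. Unless we say otherwise, $R$ is local with maximal ideal $\m$ and residue field $k$. We write $k(\p)$ for the residue field at a prime $\p$, $\mu(I)$ for the minimal number of generators of $I$, and $I_j(\phi)$ for the ideal of $j\times j$ minors of a matrix $\phi$. A row vector over $R$ is \emph{unimodular} if one of its entries is a unit.
\end{notation}

Section \ref{background} collects basic facts and proves Theorem \ref{positive}. The counterexamples are constructed in \S\ref{counterexamples}, apart from a dimension count given in Appendix \ref{general}. Theorem \ref{thresholds} is proved in \S\ref{singular}.

\section{Background on Ideals of Linear Type}\label{background}

A \emph{relation} on $f_1,\dots,f_n\in R$ is a homogeneous polynomial $F\in R[T_1,\dots,T_n]$ with $F(f_1,\dots,f_n)=0$. The ideal $I=(f_1,\dots,f_n)$ is of linear type exactly when every relation lies in the ideal generated by the linear relations. It is \emph{syzygetic} if this holds for the quadratic relations, that is, if $\Sym^2(I)\to I^2$ is an isomorphism. Both properties are independent of the generating set and pass to localizations. If $I$ contains a nonzerodivisor, then $I$ is of linear type if and only if $\Sym(I)$ is torsion-free over $R$.

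For a proper ideal $I$ of linear type, the special fiber ring $\bigoplus_n I^n/\m I^n$ is a polynomial ring in $\mu(I)$ variables. Its dimension is at most $\dim R$ by \cite[\S 5.1]{SH}, so
\begin{equation}\label{mu}
\mu(I)\leq\dim R.
\end{equation}
When equality holds, there are few ways to reach $I$ from a smaller ideal of linear type.

\begin{lemma}\label{shape}
Let $I$ be a proper ideal with $\mu(I)=\dim R=n$, and let $J\subsetneq I$ be an ideal of linear type such that $I/J$ is cyclic. Then $J=(f_1,\dots,f_{n-1},bf_n)$ for some generators $f_1,\dots,f_n$ of $I$ and some $b\in\m$.
\end{lemma}

\begin{proof}
The image of $J$ in $I/\m I$ is a hyperplane, so we can choose generators $f_1,\dots,f_n$ of $I$ with $f_1,\dots,f_{n-1}\in J$. These $n-1$ elements are independent modulo $\m J$. By \eqref{mu}, one further element suffices to generate $J$, and we may take it to be of the form $bf_n$. Since $J\neq I$, we have $b\in\m$.
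\end{proof}

Recall that $f_1,\dots,f_n$ is a \emph{$d$-sequence} if
\[ (f_1,\dots,f_{i-1}):f_if_j=(f_1,\dots,f_{i-1}):f_j \qquad\text{for all } i\leq j. \]
Initial segments of $d$-sequences are $d$-sequences, so every $d$-sequence is a sequence of linear type by \cite{Huneke80}, \cite{Valla}. The proof of Theorem \ref{positive} adapts the standard construction of a $d$-sequence generating an almost complete intersection that is generically a complete intersection.

\begin{proof}[Proof of Theorem \ref{positive}]
Put $c=\hgt I$, and let $g_1,\dots,g_n$ be minimal generators of $I$. If $n=c$, they form a regular sequence. Otherwise $c<n\leq\dim R$, so primes of height at most $c$ are not maximal. For a prime $\p\supseteq I$ of height $c$, we have $\mu(I_\p)=c$ by \eqref{mu} and Krull's theorem. We choose $f_i\in g_i+\m I$ successively, for $1\leq i\leq c+1$, so that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
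\item $f_i$ lies in no associated prime of $(f_1,\dots,f_{i-1})$ that does not contain $I$;
\item if $i\leq c$, then $f_1,\dots,f_i$ are independent in $I\otimes k(\p)$ for every prime $\p\supseteq I$ of height $c$.
\end{enumerate}
For $i\leq c$, condition (i) makes $f_1,\dots,f_i$ a regular sequence.

At each step, we must avoid a proper subspace $V_j\subsetneq I\otimes k(\p_j)$ for finitely many distinct nonmaximal primes $\p_j$. List these primes in order of nonincreasing height. Suppose that an element of $g_i+\m I$ avoids $V_1,\dots,V_{j-1}$ but maps into $V_j$. Add to it $ah$, where $a\in\m\p_1\cdots\p_{j-1}\setminus\p_j$ and $h\in I$ avoids $V_j$. The result avoids $V_1,\dots,V_j$. So the required choices are possible.

Put $Q=(f_1,\dots,f_c)$. At each associated prime $\p$ of $Q$, either $f_{c+1}$ is a unit or $I_\p=Q_\p$. Hence $Q:f_{c+1}^2=Q:f_{c+1}$, and $f_1,\dots,f_{c+1}$ is a $d$-sequence. If $n=c+1$, it generates $I$. If $n=c+2$, append $g_n$. The only new initial segment generates $I$, which is of linear type by hypothesis.
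\end{proof}

\begin{cor}\label{small}
Let $I$ be a proper ideal of linear type in a Cohen--Macaulay local ring $R$. Then $I$ is generated by a sequence of linear type if $\mu(I)\leq 2$, if $R$ is a domain and $\mu(I)\leq 3$, or if $R$ is factorial and $\mu(I)\leq 4$.
\end{cor}

\begin{proof}
We may assume $I\neq 0$. The first two cases are immediate from Theorem \ref{positive}. In the third, write $I=gI'$, where $I'=R$ or $\hgt I'\geq 2$. Multiplying a sequence by $g$ does not change the relations on any initial segment. So either $I$ is principal, or we apply the theorem to $I'$.
\end{proof}

\section{The Counterexamples}\label{counterexamples}

In this section $R$ is Cohen--Macaulay, and $x_1,\dots,x_5\in\m$ is a regular sequence, which we also view as a column vector $x$. We call a $5\times 5$ matrix $\phi$ with entries in $\m$ \emph{admissible} if $\phi x=0$ and the following conditions hold:
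\begin{enumerate}[label=\textnormal{(H\arabic*)}]
\item $\hgt I_j(\phi)\geq 6-j$ for $1\leq j\leq 4$.
\item $\hgt I_1(u\phi)\geq 4$ for every unimodular row $u\in R^5$.
\end{enumerate}
We prove the following theorem first and produce admissible matrices afterward.

\begin{thm}\label{admissible}
If $\phi$ is admissible, then $\coker\phi$ is isomorphic to an ideal $I$ of height two with $\mu(I)=5$, and:
\begin{enumerate}
\item $I$ is of linear type, and its Rees algebra is Cohen--Macaulay.
\item For all generators $f_1,\dots,f_5$ of $I$ and all $b\in\m$, the ideal $(f_1,\dots,f_4,bf_5)$ is not syzygetic.
\item If $\dim R=5$, then no ideal $J\subsetneq I$ with $I/J$ cyclic is of linear type, and $I$ is not generated by a sequence of linear type.
\end{enumerate}
\end{thm}

\begin{proof}
The existence of $I$ and part (a) are Proposition \ref{linear:type} below, and part (b) is Proposition \ref{not:syzygetic}. The first assertion of (c) follows from (b) and Lemma \ref{shape}. For the second, take any sequence generating $I$, and apply the first assertion to the longest initial segment that does not generate $I$.
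\end{proof}

Both propositions rest on one calculation. For generic entries, part (b) of the next lemma is due to Huneke and Ulrich \cite{HU}, and Kustin \cite{Kustin} found the entire resolution. We give a short direct proof of what we need.

\begin{lemma}\label{koszul}
Let $C$ be a Cohen--Macaulay ring, not necessarily local, and let $x\in C^5$ be a column whose entries form a regular sequence. Let $a$ be a row with $ax=0$ such that $\fa=I_1(a)$ is a proper ideal of height at least four. Put $Z=C^5/Cx$, and let $\Wedge Z$ be the Koszul complex of the map $Z\to C$ induced by $a$. Then:
\begin{enumerate}
\item $H_1(\Wedge Z)\cong C/(x)$.
\item $C/\fa$ is Cohen--Macaulay, and every associated prime of $\fa$ has height four.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\Wedge C^5$ be the Koszul complex of $a$. Since $\fa$ has grade at least four, $H_i(K)=0$ for $i\geq 2$. The element $x\in K_1$ is a cycle, and there is an exact sequence of complexes
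\begin{equation}\label{ses}
0\longrightarrow x\wedge K\longrightarrow K\longrightarrow\Wedge Z\longrightarrow 0.
\end{equation}
Because the entries of $x$ form a regular sequence, the complex $(\Wedge C^5,\,x\wedge-)$ is exact except at $\Wedge^5C^5$. Thus multiplication by $x$ identifies $\Wedge^iZ$ with $(x\wedge K)_{i+1}$ for $i\leq 4$, while $\Wedge^5Z=C/(x)$. In particular, $\Wedge^4Z$ is torsion-free, so the differential $\Wedge^5Z\to\Wedge^4Z$ is zero.

Write $H_i=H_i(\Wedge Z)$. We have shown that $H_5=C/(x)$ and that $H_{i+1}(x\wedge K)\cong H_i$ for $0\leq i\leq 4$. The long exact sequence of \eqref{ses} now gives $H_{i+2}\cong H_i$ for $1\leq i\leq 4$. Therefore
\[ H_1\cong H_3\cong H_5=C/(x),\qquad H_2\cong H_4\cong H_6=0. \]
This proves (a). In low degrees, the same long exact sequence gives
\begin{equation}\label{low}
0\longrightarrow C/\fa\longrightarrow H_1(K)\longrightarrow C/(x)\longrightarrow 0.
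\end{equation}

For (b), localize at a prime containing $\fa$, and put $D=\dim C$ and $s=\depth C/\fa$. Then $s\leq\dim C/\fa\leq D-4$. The module of boundaries in $K_1$ is resolved by $K_5\to\cdots\to K_2$, so it has depth at least $D-3$. The module of cycles in $K_1$ is a second syzygy of $C/\fa$, so it has depth $s+2$. Hence
\[ \depth H_1(K)\geq\min\{D-4,\,s+2\}. \]
The module $C/(x)$ is zero or has depth $D-5$. It follows from \eqref{low} that $s\geq\min\{D-4,s+2\}$, and so $s=D-4$. Thus $C/\fa$ is Cohen--Macaulay, and $s=0$ only if $D=4$.
\end{proof}

\begin{prop}\label{linear:type}
Suppose that $\phi$ has entries in $\m$ and satisfies $\phi x=0$ and \textnormal{(H1)}. Then $\adj\phi=xf$ for a unique row $f=(f_1,\dots,f_5)$. The ideal $I=(f_1,\dots,f_5)$ has height two and minimal free resolution
\begin{equation}\label{resolution}
0\longrightarrow R\stackrel{x}{\longrightarrow}R^5\stackrel{\phi}{\longrightarrow}R^5\stackrel{f}{\longrightarrow}I\longrightarrow 0.
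\end{equation}
It is of linear type, and its Rees algebra is Cohen--Macaulay.
\end{prop}

\begin{proof}
Since $\phi x=0$, we have $\det\phi=0$. Put $E=\coker\phi$ and $T=(T_1,\dots,T_5)$, so that $\Sym(E)=R[T]/L$ with $L=I_1(T\phi)$. Let $P\supseteq L$ be a prime, let $\p=P\cap R$, and let $r\leq 4$ be the rank of $\phi$ over $k(\p)$. The image of $L$ in $k(\p)[T]$ is generated by $r$ independent linear forms, so
\[ \hgt P\geq\hgt\p+r. \]
If $r\leq 3$, then $I_{r+1}(\phi)\subseteq\p$, and (H1) gives $\hgt P\geq 5$. Hence $\hgt L\geq 4$, and every prime of height four containing $L$ contracts to a minimal prime of $R$. By Lemma \ref{koszul}(b) with $a=T\phi$, the ring $\Sym(E)$ is Cohen--Macaulay and is torsion-free over $R$. In particular, $E$ is torsion-free.

The module $R^5/Rx$ is torsion-free of rank four, and $\phi$ has rank four at every minimal prime of $R$. Therefore $\ker\phi=Rx$, and $E$ has rank one. The columns of $\adj\phi$ lie in $\ker\phi$, so $\adj\phi=xf$ for a unique row $f$. From $xf\phi=0$ we obtain $f\phi=0$, and hence a surjection $E\to I$. Since $I\supseteq(x)I=I_4(\phi)$, the ideal $I$ has height at least two. The kernel of $E\to I$ is therefore torsion, so it is zero. This proves that \eqref{resolution} is exact and that $I$ is of linear type with Cohen--Macaulay Rees algebra. The resolution is minimal, so $\mu(I)=5$ and $I$ is proper.

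Finally, $R/I$ has projective dimension three, so $\hgt I\leq 3$. If $\hgt I=3$, then $\Ext^3_R(R/I,R)$ would be supported at a prime of height three. This is impossible, because that module is $R/(x)$.
\end{proof}

We now turn to the obstruction, which is valid in any local ring. Fix elements $f_1,\dots,f_n$, and let $Z\subseteq R[T]_1$ be their module of linear relations. We identify a linear form with its vector of coefficients. Let $\pi\colon Z\to R$ take a relation to its coefficient of $T_n$, and put
\[ \fa=\pi(Z),\qquad Z'=\ker\pi. \]
Thus $Z'$ is the module of linear relations on $f_1,\dots,f_{n-1}$. Let $Z_2$ be the module of alternating $n\times n$ matrices whose rows lie in $Z$. Equivalently, $Z_2$ is the module of $2$-cycles in the Koszul complex on $f_1,\dots,f_n$. Taking the last row defines a map $\rho\colon Z_2\to Z'$.

\begin{lemma}\label{obstruction}
Suppose that all coefficients of all elements of $Z'$ lie in $\fa$. If the ideal $(f_1,\dots,f_{n-1},bf_n)$ is syzygetic for some $b\in\m$, then $\rho$ is surjective.
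\end{lemma}

\begin{proof}
Let $z=\sum_{i<n}z_iT_i\in Z'$. For each $i<n$, choose $w_i\in Z$ with $\pi(w_i)=z_i$. The quadratic relation
\begin{equation}\label{quadric}
q=\sum_{i<n}T_iw_i-T_nz
\end{equation}
does not involve $T_n$, so it is a relation on $f_1,\dots,f_{n-1}$. Let $U$ be a variable corresponding to $bf_n$. By hypothesis,
\[ q=\sum_{i<n}T_i\lambda_i+U\lambda_n \]
for some linear relations $\lambda_1,\dots,\lambda_n\in R[T_1,\dots,T_{n-1},U]$ on $f_1,\dots,f_{n-1},bf_n$. Comparing coefficients of $U^2$ shows that $\lambda_n$ does not involve $U$, so $\lambda_n\in Z'$.

The substitution $U=bT_n$ turns each $\lambda_i$ into an element $\tilde\lambda_i\in Z$. Making this substitution and subtracting \eqref{quadric}, we find
\[ \sum_{i<n}T_i(\tilde\lambda_i-w_i)+T_n(z+b\lambda_n)=0. \]
Linear forms $y_1,\dots,y_n$ satisfy $\sum_iT_iy_i=0$ exactly when they are the rows of an alternating matrix. Hence $z+b\lambda_n\in\rho(Z_2)$. We conclude that $Z'=\rho(Z_2)+bZ'$, and Nakayama's lemma finishes the proof.
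\end{proof}

\begin{prop}\label{not:syzygetic}
Let $\phi$ be admissible, and let $I$ be the ideal of Proposition \ref{linear:type}. If $f_1,\dots,f_5$ are any generators of $I$ and $b\in\m$, then $(f_1,\dots,f_4,bf_5)$ is not syzygetic.
\end{prop}

\begin{proof}
Changing the minimal generators of $I$ replaces $\phi$ by $g\phi$ for an invertible matrix $g$, and this preserves admissibility. So we may assume that \eqref{resolution} is a resolution for the given generators. Then $\phi$ identifies $R^5/Rx$ with $Z$, and $\pi$ is induced by the last row of $\phi$. By (H2), Lemma \ref{koszul} applies to this row. Hence
\begin{equation}\label{homology}
Z'/B\cong R/(x),
\end{equation}
where $B$ is generated by the elements $\pi(z)w-\pi(w)z$ for $z,w\in Z$.

We first check the hypothesis of Lemma \ref{obstruction}. By \eqref{homology}, we have $(x)Z'\subseteq B\subseteq\fa R[T]_1$. The associated primes of $\fa$ have height four, so $(x)$ contains a nonzerodivisor on $R/\fa$. It follows that $Z'\subseteq\fa R[T]_1$.

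Next we show that the natural map $\theta\colon\Wedge^2Z\to Z_2$ is an isomorphism. At a prime not containing $I$, the map $f\colon R^5\to R$ splits, and $\theta$ is an isomorphism. So the kernel and cokernel of $\theta$ are killed by a power of $I$. On the other hand,
\[ \Wedge^2Z\cong\ker\bigl(x\wedge-\colon\Wedge^3R^5\to\Wedge^4R^5\bigr) \]
is a second syzygy, so $I$ has grade at least two on it. Therefore $\theta$ is injective and $\Ext^1_R(\coker\theta,\Wedge^2Z)=0$. This makes $\coker\theta$ a torsion direct summand of the torsion-free module $Z_2$, so it vanishes.

The last row of $\theta(z\wedge w)$ is $\pi(z)w-\pi(w)z$. Thus $\rho(Z_2)=B$, and $\rho$ is not surjective by \eqref{homology}. The proposition follows from Lemma \ref{obstruction}.
\end{proof}

It remains to find admissible matrices. The next lemma reduces the height conditions to statements over the residue field. We write $X$ for a column of variables $X_1,\dots,X_5$.

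\begin{lemma}\label{lifting}
Let $F_1,\dots,F_s\in R[X]$ be forms of positive degree whose images generate an ideal of height at least $h$ in $k[X]$. Then $\hgt(F_1(x),\dots,F_s(x))\geq h$.
\end{lemma}

\begin{proof}
Choose forms $G_1,\dots,G_{5-h}\in R[X]$ of positive degree such that $k[X]/(F,G)$ has finite length. By Nakayama's lemma, $R[X]/(F,G)$ vanishes in large degrees. Hence $(F(x),G(x))$ contains a power of $(x)$, and
\[ \dim R/(F(x))\leq(\dim R-5)+(5-h)=\dim R-h. \]
Since $R$ is Cohen--Macaulay, this is the assertion.
\end{proof}

\begin{prop}\label{explicit}
Let $t\in R$, and let $\phi_t$ be the matrix \eqref{matrix}.
\begin{enumerate}
\item $\phi_tx=0$, and $\phi_t$ satisfies \textnormal{(H1)}.
\item Suppose that the image $\bar t\in k$ is nonzero and that there is a valuation $v\colon k^\times\to\bZ$ with $5\nmid v(\bar t)$. Then $\phi_t$ is admissible.
\end{enumerate}
\end{prop}

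\begin{proof}
For a row $u=(u_1,\dots,u_5)$, the transpose of $u\phi_t$ is $A(u)x$, where
\[
A(u)=\begin{pmatrix}
0&u_1&u_2&u_3&u_4\\
-u_1&0&u_3&u_4&u_5\\
-u_2&-u_3&0&u_5&tu_1\\
-u_3&-u_4&-u_5&0&tu_2\\
-u_4&-u_5&-tu_1&-tu_2&0
\end{pmatrix}.
\]
This matrix is alternating, so $\phi_tx=0$. Its $4\times 4$ Pfaffians are
\begin{equation}\label{pfaffians}
\begin{gathered}
tu_1^2-u_2u_5+u_3u_4,\qquad tu_2^2-tu_1u_3+u_4u_5,\qquad u_3^2+u_1u_5-u_2u_4,\\
u_4^2+tu_1u_2-u_3u_5,\qquad u_5^2+tu_2u_3-tu_1u_4.
\end{gathered}
\end{equation}
By Lemma \ref{lifting}, we may check the height conditions in $k[X]$, with $x$ replaced by $X$ and with $t$ and $u$ replaced by their residues.

(a) We may assume that $k$ is algebraically closed. The only common zero of \eqref{pfaffians} with $u_1=u_2=0$ is the origin. So the cone on which $A(u)$ has rank less than four has dimension at most two. Also, $A(u)=0$ only for $u=0$. Consider
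\[ V=\{(\xi,u)\in\bA^5\times\bA^5\mid A(u)\xi=0\}. \]
Over the open set where $A(u)$ has rank four, $V$ is a line bundle, which is irreducible of dimension six. The rest of $V$ has dimension at most five. Hence $V$ has codimension four. By Lemma \ref{koszul}(b), all its components have dimension six, so $V$ is irreducible.

For $1\leq j\leq 4$, let $D_j\subseteq\bA^5$ be the zero set of $I_j(\phi_t)$. The fiber of $V$ over each $\xi\in D_j$ has dimension at least $6-j\geq 2$, so $D_j\neq\bA^5$. Since $V\supseteq\bA^5\times\{0\}$, the preimage of $D_j$ is a proper closed subset of $V$. Therefore $\dim D_j+6-j\leq 5$, which is (H1).

(b) It suffices to show that $A(u)$ has rank four for every nonzero $u\in k^5$. Put
\[ \omega_i=v(u_i)-\tfrac{i}{5}\,v(t), \]
with $\omega_i=\infty$ if $u_i=0$. The finite $\omega_i$ are distinct modulo $\bZ$, so there is a unique index $l$ for which $\omega_l$ is least. Within each polynomial in \eqref{pfaffians}, the term involving $u_iu_j$ has value $\omega_i+\omega_j+\gamma$, where $\gamma$ depends only on the polynomial. In the polynomial containing $u_l^2$, that term therefore has strictly smaller value than the other two. So this Pfaffian is nonzero.
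\end{proof}

Example \ref{cubics} follows from Theorem \ref{admissible} and Proposition \ref{explicit}, using the $2$-adic valuation on $\bQ$. Its generators are cubics because $\adj\phi_2=xf$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a regular sequence $x_1,\dots,x_5\in\m$. Suppose first that $d\geq 6$, and let $\p$ be a minimal prime of $(x)$. Then $\hgt\p=5$, and $R/\p$ is a Noetherian domain that is not a field. So there is a surjective valuation $v\colon k(\p)^\times\to\bZ$; see \cite[\S 6.3]{SH}. As $k(\p)$ is the fraction field of $R/\p$, some $t\in R\setminus\p$ has value prime to five.

By Propositions \ref{explicit}(a) and \ref{linear:type}, the matrix $\phi_t$ presents a five-generated ideal $I$ of height two that satisfies (a). By Proposition \ref{explicit}(b), it is admissible over the five-dimensional ring $R_\p$. Theorem \ref{admissible}(c) shows that $I_\p$ is not generated by a sequence of linear type. Such sequences localize, so the same is true of $I$.

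If $d=5$ and $k$ is infinite, then Proposition \ref{generic}(a) provides an admissible matrix, and we apply Theorem \ref{admissible}. The last assertion of Theorem \ref{main} follows from Proposition \ref{generic}(b).
\end{proof}

\section{Applications to Singular Rings}\label{singular}

We obtain counterexamples with fewer generators by factoring out general elements of the ideal. The following standard fact transfers the obstruction to the quotient.

\begin{lemma}\label{ascent}
Let $J=(g_1,\dots,g_n)$, where $g_1$ is a nonzerodivisor. If $J/(g_1)$ is a syzygetic ideal of $R/(g_1)$, then $J$ is syzygetic.
\end{lemma}

\begin{proof}
Let $q$ be a quadratic relation on $g_1,\dots,g_n$. Modulo $g_1$ and $T_1$, it becomes a relation on the images of $g_2,\dots,g_n$. We can therefore write
\[ q=T_1\ell+g_1q'+\sum_{i\geq 2}T_i\lambda_i, \]
where $\ell$ is linear, $q'$ is quadratic, and each $\lambda_i$ is a linear form with $\lambda_i(g)=c_ig_1$ for some $c_i\in R$. Modulo the linear relations $\lambda_i-c_iT_1$ and $g_1T_j-g_jT_1$, we have $q\equiv T_1\ell'$ for a linear form $\ell'$. Then $g_1\ell'(g)=0$, so $\ell'$ is a relation as well.
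\end{proof}

\begin{thm}\label{quotients}
Let $k$ have characteristic zero, let $R=k[x_1,\dots,x_5]_{(x_1,\dots,x_5)}$, and let $I$ be the prime ideal of Proposition \ref{generic}\textnormal{(b)}. Let $f_1,f_2$ be general $k$-linear combinations of its five generators, and put $R_s=R/(f_1,\dots,f_s)$ for $s=1,2$. Then:
\begin{enumerate}
\item $R_1$ is a normal hypersurface domain of dimension four, and $R_2$ is a reduced complete intersection of dimension three.
\item $IR_s$ is an ideal of linear type with height $2-s$ and $5-s$ minimal generators.
\item $IR_s$ is not generated by a sequence of linear type.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Since $\hgt I=2$, the elements $f_1,f_2$ form a regular sequence in $R$ and a regular system of parameters of $R_I$. So $R_1$ and $R_2$ are regular at the prime $I$. By Bertini's theorem, they are also regular at every prime not containing $I$. Thus $R_1$ is regular in codimension one, and $R_2$ is regular in codimension zero. Both rings are Cohen--Macaulay, so Serre's criteria apply.

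(b) The height and the number of generators are clear. Since $R$ and the Rees algebra of $I$ are Cohen--Macaulay, so is the associated graded ring $G=\gr_I(R)$ by \cite{Huneke82}. Its irrelevant ideal has height $\dim G-\dim R/I=2$. Hence the initial forms of the general elements $f_1,f_2$ form a regular sequence on $G$. By the theorem of Valabrega and Valla \cite{VV}, this implies
\[ (f_1,\dots,f_s)\cap I^n=(f_1,\dots,f_s)I^{n-1}\qquad\text{for all }n\geq 1. \]
As $I$ is of linear type, we obtain natural isomorphisms
\[ \Sym^n_{R_s}(IR_s)\cong I^n/(f_1,\dots,f_s)I^{n-1}\cong(IR_s)^n. \]

(c) Otherwise, there is an ideal $\bar J\subsetneq IR_s$ of linear type with cyclic quotient. Since $\mu(IR_s)=\dim R_s$, Lemma \ref{shape} applies. It shows that the preimage of $\bar J$ in $R$ has the form $J=(f_1,\dots,f_s,g_{s+1},\dots,g_4,bg_5)$, where $b\in\m$ and $f_1,\dots,f_s,g_{s+1},\dots,g_5$ generate $I$. Applying Lemma \ref{ascent} $s$ times shows that $J$ is syzygetic, contrary to Theorem \ref{admissible}(b).
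\end{proof}

\begin{proof}[Proof of Theorem \ref{thresholds}]
Corollary \ref{small} gives the lower bounds on the number of generators, and \eqref{mu} turns them into lower bounds on the dimension. They are attained by the ideals $IR_2$, $IR_1$, and $I$ of Theorem \ref{quotients}.
\end{proof}

\begin{rmk}
All of our counterexamples have height at most two, and those in regular rings are not perfect. We do not know whether the bound in Theorem \ref{positive} is sharp in every height.
\end{rmk}

\appendix
\section{General Matrices Are Admissible}\label{general}

Over an algebraically closed field, the Pfaffians \eqref{pfaffians} always have a nontrivial common zero, so $\phi_t$ fails (H2). Here we show that general matrices of higher degree are admissible over every infinite residue field.

\begin{prop}\label{generic}
Let $R$ be a Cohen--Macaulay local ring with infinite residue field $k$, and let $x_1,\dots,x_5\in\m$ be a regular sequence.
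\begin{enumerate}
\item There is an admissible matrix over $R$.
\item If $R=k[x_1,\dots,x_5]_{(x_1,\dots,x_5)}$ and $k$ has characteristic zero, the matrix can be chosen so that the associated ideal $I$ is the prime ideal of a smooth surface in $\bP^4$, generated by five forms of the same degree.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $e\geq 5$, and work first over $\bar k$. Let $W$ be the vector space spanned by the rows $G\cdot(X_j\epsilon_i-X_i\epsilon_j)$, where $G$ is a form of degree $e-1$ and $\epsilon_1,\dots,\epsilon_5$ are the standard basis rows. Put $N=\dim W$. We identify $W^5$ with a space of $5\times 5$ matrices $\Phi$, each of which satisfies $\Phi X=0$.

The value of $w\in W$ at a point $P\in\bP^4$ lies in the four-dimensional space $P^\perp$ of rows annihilating $P$. For any five distinct points, the evaluation map
\begin{equation}\label{evaluation}
W\longrightarrow P_1^\perp\oplus\cdots\oplus P_5^\perp
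\end{equation}
is surjective. Indeed, the values of the rows $X_j\epsilon_i-X_i\epsilon_j$ span each $P_l^\perp$, and some form of degree $e-1\geq 4$ vanishes at any four of the points but not at the fifth.

Let $\Delta\subseteq W$ be the closed set of rows whose zero locus in $\bP^4$ has positive dimension. Consider the tuples $(w,P_1,\dots,P_5)$ such that the $P_l$ are distinct zeros of $w$. By \eqref{evaluation}, they form a variety of dimension $20+(N-20)=N$. Its fiber over each $w\in\Delta$ has dimension at least five, so $\dim\Delta\leq N-5$. Consequently,
\[ \dim\{(\Phi,u)\in W^5\times\bP^4\mid u\Phi\in\Delta\}\leq 4+4N+(N-5)<5N. \]
A general $\Phi$ therefore satisfies $\hgt I_1(u\Phi)\geq 4$ for all nonzero $u\in\bar k^5$.

At a fixed point $P$, evaluation maps $W^5$ onto $(P^\perp)^5$, which we may regard as the space of $5\times 4$ matrices. So the loci in $W^5\times\bP^4$ where $\rank\Phi(P)\leq 3$ and $\rank\Phi(P)\leq 2$ have codimension two and six, respectively. For general $\Phi$, it follows that $\hgt I_4(\Phi)\geq 2$ and that $\hgt I_j(\Phi)=5$ for $j\leq 3$.

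(a) Since $k$ is infinite, we can choose a matrix $\Phi$ defined over $k$ with all these properties. Lifting the coefficients of the forms $G$ to $R$ gives a matrix $\tilde\Phi$ of forms in $R[X]$ with $\tilde\Phi X=0$. Apply Lemma \ref{lifting} to its minors, and to the entries of $u\tilde\Phi$ for each unimodular row $u\in R^5$. This shows that $\tilde\Phi(x)$ is admissible.

(b) The subscheme of $W^5\times\bP^4$ defined by the $4\times 4$ minors is smooth wherever the rank equals three. By generic smoothness, we may therefore also require that $I_4(\Phi)$ define a smooth subscheme of $\bP^4$. Take $\phi=\Phi(x)$. By Proposition \ref{linear:type}, the ideal $I$ is generated by five forms of degree $4e-1$, and $I_4(\phi)=\m I$. So $I$ defines the same smooth subscheme, and $R/I$ is regular on its punctured spectrum. Moreover, $R/I$ has dimension three, and it has depth two by \eqref{resolution}. By Serre's criterion, it is a normal local ring, and hence a domain.
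\end{proof}

\end{document}
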